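# Power series solutions of the time fractional generalized Burgers–Fisher equation: failure of the similarity series and a convergent general solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies power series solutions of the time fractional generalized Burgers–Fisher (GBF) equation with a Riemann–Liouville derivative of order α and nonlinearity exponent δ. The scaling reduction to an Erdélyi–Kober equation exists only when the reaction term is absent. Even then, with convection present, a power series in the similarity variable gives a solution only if it has degree at most one. We prove this for all α when δ = 1, for all δ when α ≥ 1/2, and for all α and δ under a growth condition that includes bounded profiles. We then construct an explicit series, containing two arbitrary functions of time, that solves the full equation for all parameters. It converges uniformly in time in a strip of explicit width, and every solution that is classical up to the initial time is locally of this form.

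## 1 Introduction

Fractional differential equations describe processes with memory, such as anomalous diffusion and viscoelastic relaxation [1,2]. Symmetry methods are among the main tools for solving them explicitly.

Buckwar and Luchko [3] used scaling invariance to reduce the linear time fractional diffusion equation to an ordinary equation with an Erdélyi–Kober operator. Gazizov et al. [4] developed Lie symmetry analysis for the Riemann–Liouville (RL) derivative. Sahadevan and Bakkyaraj [5] applied it to the Burgers and KdV equations.

The reduced equation is commonly treated by inserting a power series and majorizing its coefficients. Inc et al. [6] did this for the generalized Burgers–Huxley equation. Selvaraj et al. [7] did it for the GBF equation

$$D_t^\alpha u+\beta u^\delta u_x-u_{xx}=\gamma u(1-u^\delta),\tag{1}$$

and proposed a locally convergent series with two arbitrary constants. For a related equation, Yu and Feng [8] observed that the termwise fractional integrals diverge beyond a finite index, and appealed to Hadamard finite parts. To our knowledge, it has not been decided whether such series solve the original equation.

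Gómez-Castro et al. [9] and Kojima [10] rigorously constructed self-similar solutions of other time fractional equations. Their profiles inherit a singularity at the origin from singular initial data. For α = 1, series in $x$ with time-dependent coefficients go back to Holmgren and Gevrey [11]. Guo and Littman [12] and Laurent and Rosier [13] solved the corresponding Cauchy problem for semilinear heat equations. We know of no such result for Eq.(1) with α < 1.

Here we show that the similarity series of [7] does not solve Eq.(1), and we replace it by a series that does. The negative result assumes nothing about the initial data or about how the coefficients are computed, so no corrected recurrence can avoid it. The positive result is a fractional Cauchy–Kovalevskaya theorem, together with its converse.

Section 2 contains definitions and two lemmas. Section 3 treats the symmetry reduction, and Section 4 determines the power series solutions of the reduced equation. Section 5 gives the new explicit series. Section 6 proves its convergence and the converse. Section 7 concludes.

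## 2 Preliminaries

Throughout, $0<\alpha<1$, δ is a positive integer, β and γ are real, and

$$\nu=\frac\alpha2,\qquad p=\frac{\alpha}{2\delta},\qquad b=\frac{\beta}{\delta+1}.$$

### 2.1 Definition

Let $U\in C^1(0,\infty)$ be integrable near $0$, and extend it by zero to $t\le0$. Its RL derivative is [2]

$$D^\alpha U(t)=\frac1{\Gamma(1-\alpha)}\frac d{dt}\int_0^t\frac{U(s)\,ds}{(t-s)^{\alpha}}=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{U(t)-U(t-s)}{s^{1+\alpha}}\,ds.\tag{2}$$

The second form also defines $D^\alpha$ on bounded Lipschitz functions on $\mathbb R$, and it multiplies $e^{i\tau t}$ by $(i\tau)^\alpha$. For $q<1$,

$$D^\alpha t^{-q}=\mu(q)\,t^{-q-\alpha},\qquad \mu(q)=\frac{\Gamma(1-q)}{\Gamma(1-q-\alpha)}.$$

By Eq.(2), μ is strictly decreasing. It vanishes at $q=1-\alpha$. We also use the Weyl derivative

$$W^\alpha U(t)=-\frac1{\Gamma(1-\alpha)}\int_t^\infty (s-t)^{-\alpha}U'(s)\,ds.$$

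### 2.2 Definition

For $\rho\ge0$, let $\mathcal A_\rho$ be the space of functions $a(t)=\int_{\mathbb R}e^{i\tau t}\hat a(\tau)\,d\tau$ with

$$\|a\|_\rho=\int_{\mathbb R}|\hat a(\tau)|\,e^{\rho|\tau|^\nu}d\tau<\infty .$$

Let $\mathcal G_\rho$ consist of its real elements that vanish for $t\le0$.

We have $\sup|a|\le\|a\|_\rho$. Since $|\tau|^\nu$ is subadditive, $\mathcal A_\rho$ is a Banach algebra. For $\rho'<\rho$, the operator $D^\alpha$ maps $\mathcal A_\rho$ boundedly into $\mathcal A_{\rho'}$, and $\mathcal G_\rho$ into $\mathcal G_{\rho'}$.

For $\rho>0$, elements of $\mathcal A_\rho$ are Gevrey functions of order $2/\alpha$, that is, $|a^{(k)}|\le C^{k+1}k!^{2/\alpha}$. Conversely, a compactly supported Gevrey function of this order lies in $\mathcal A_\rho$ for some $\rho>0$. The use of such weights, with a variable ρ, follows Foias and Temam [14].

### 2.3 Two lemmas

Both lemmas are standard in nature. The first is used as in the parameter method for proving analyticity [15].

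**Lemma 1.** *Let $\mathcal F(\lambda,v)\in C([0,1];\mathbb C^J)$ be holomorphic in $\lambda$ near $1$ and in $v\in C^1([0,1];\mathbb C^J)$. Suppose that, on bounded sets,*

$$|\mathcal F(\lambda,v)(s)-\mathcal F(\lambda,w)(s)|\le C\|v-w\|_{C^1[0,s]}.$$

*Consider $v''=\mathcal F(\lambda,v)$, with $v(0)$ and $v'(0)$ holomorphic in λ. If this problem has a solution for $\lambda=1$, then for λ near $1$ it has exactly one solution, which is holomorphic in λ.*

*Proof.* Integrating twice gives a fixed point equation in $C^1$. The $n$th power of the derivative of the fixed point map has norm at most $C^n/n!$, so the implicit function theorem applies. Gronwall's inequality gives uniqueness. ∎

**Lemma 2.** *Let $M\ge1$ be bounded on $[r,r+d]$. Suppose that $M(s)^{\delta+1}\le B\epsilon^{-k}M(s+\epsilon)$ whenever $r\le s<s+\epsilon\le r+d$. Then $M(r)\le C(Bd^{-k})^{1/\delta}$, where $C$ depends only on $k$ and δ.*

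*Proof.* Apply the hypothesis successively with $\epsilon=2^{-j}d$, $j=1,2,\dots$. This gives $\log M(r)\le\sum_{j\ge1}(\delta+1)^{-j}\log(2^{jk}Bd^{-k})$, and $\sum_{j\ge1}(\delta+1)^{-j}=1/\delta$. ∎

## 3 Symmetry reduction of the time fractional generalized Burgers–Fisher equation

Eq.(1) combines convection, diffusion and a logistic reaction. The scaling used in [7] has the invariant functions

$$u(x,t)=t^{-p}f(\xi),\qquad \xi=xt^{-\nu}.\tag{3}$$

Let $I=\mathbb R$ or $I=[0,\infty)$. We call a real $f\in C^2(I)$ a *profile* if, for every $x\in I$, the function $u(x,\cdot)$ is integrable near $t=0$ and Eq.(1) holds for all $t>0$. Integrability is needed for the RL derivative to exist.

By Eq.(2), $D_t^\alpha u=t^{-p-\alpha}Pf(\xi)$, where $P$ is the Erdélyi–Kober operator

$$Pf(\xi)=\frac{f(\xi)}{\Gamma(1-\alpha)}+\frac{\alpha}{\Gamma(1-\alpha)}\int_0^1\frac{f(\xi)-s^{-p}f(\xi s^{-\nu})}{(1-s)^{1+\alpha}}\,ds.\tag{4}$$

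The value $Pf(\xi)$ depends on $f$ all the way to infinity. A locally convergent series can therefore solve Eq.(1) only by being part of a profile.

**Theorem 1.** *Let $f$ be a profile.*

*(i) If $f\not\equiv0$, then $\gamma=0$ and*

$$Pf+\beta f^\delta f'-f''=0.\tag{5}$$

*(ii) If $I=\mathbb R$, $\alpha<\delta/(\delta+1)$ and $f=o(|\xi|^{1/\delta})$ at infinity, then $f\equiv0$.*

*Proof.* (i) Substituting Eq.(3) into Eq.(1) gives

$$Pf+\beta f^\delta f'-f''=\gamma t^{\alpha}f-\gamma t^{\nu}f^{\delta+1}.$$

For fixed ξ this holds for all $t>0$, and $1,t^\nu,t^\alpha$ are linearly independent.

(ii) Let $\phi=(1+\xi^2)^{1/(2\delta)}$. Since $2p<1-\alpha$, we have $\mu(p)>\mu(2p)>0$. Dominated convergence in Eq.(4) gives $P\phi\sim\mu(2p)|\xi|^{1/\delta}$ at infinity, while $f^\delta\phi'=o(\phi)$. Hence $P\phi+\beta f^\delta\phi'-\phi''$ is bounded below, say by $-C$.

Suppose that $f$ is positive somewhere. For small $\epsilon>0$, the function $f-\epsilon\phi$ attains a maximum $m_\epsilon$, and $m_\epsilon$ stays above a positive constant as $\epsilon\to0$. At the maximum point, $f'=\epsilon\phi'$ and $f''\le\epsilon\phi''$. By Eq.(4), also $P(f-\epsilon\phi-m_\epsilon)\ge0$ there. Eq.(5) now gives $m_\epsilon\mu(p)\le C\epsilon$, which is false for small ε. The same argument applies to $-f$. ∎

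Part (i) shows that the reduced equation in [7] omits the factors $t^\alpha$ and $t^\nu$. The question that remains is whether the power series method works when $\gamma=0$.

## 4 Power series solutions of the reduced equation

For $\beta=0$ the method works on the half-line, where it produces Wright functions [3]. Convection changes this.

**Theorem 2.** *Let $\beta\ne0$, and let $f\not\equiv0$ be a profile that equals a convergent power series near $\xi=0$. Assume one of the following:*

- *(a) $\delta=1$, with $I=\mathbb R$ or $I=[0,\infty)$;*
- *(b) $I=\mathbb R$ and $\alpha\ge1/2$;*
- *(c) $I=\mathbb R$ and $f=o(|\xi|^{1/\delta})$ at infinity.*

*Then $\gamma=0$, and $u$ is one of the solutions*

$$u=A\,t^{\alpha-1}\ \ \Big(\alpha=\frac{2\delta}{2\delta+1}\Big),\qquad u=-\frac{\Gamma(1-\alpha)}{\beta\,\Gamma(1-2\alpha)}\,\frac{x}{t^{\alpha}}\ \ \Big(\delta=1,\ \alpha\ne\frac12\Big),\tag{6}$$

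*where $A$ is a constant.*

The idea is that nonlocality links the values of the series along directions separated by the angle πα. Singularities in these directions would have to cancel, and the nonlinearity prevents this.

*Proof.* By Theorem 1, $\gamma=0$, and case (c) reduces to case (b). Let $F(\xi)=\sum A_n\xi^n$ be the series, with radius of convergence $R\in(0,\infty]$. Put $z=e^{i\pi\alpha}$ and $U(t)=t^{-p}f(t^{-\nu})$.

**Step 1. The profile is real analytic away from $0$.** Eq.(5) has the form

$$t^2U''=\nu^2D^\alpha U+\text{(a polynomial in }t,U,U').$$

Fix $0<t_1<t_0$. For $t>t_1$,

$$\Gamma(1-\alpha)D^\alpha U(t)=\int_{t_1}^t(t-s)^{-\alpha}U'(s)\,ds+g(t),$$

where

$$g(t)=\int_{t_1/2}^{t_1}\frac{U'(s)\,ds}{(t-s)^{\alpha}}+\frac{U(t_1/2)}{(t-t_1/2)^{\alpha}}-\alpha\int_0^{t_1/2}\frac{U(s)\,ds}{(t-s)^{1+\alpha}} .$$

The function $g$ is holomorphic for $\operatorname{Re}t>t_1$ and continuous up to the boundary. Lemma 1 therefore applies to the equation for $v(s)=U(t_1+\lambda(t_0-t_1)s)$. Taking $s=1$ shows that $U$ is analytic at $t_0$.

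When $I=\mathbb R$, the same argument applies to $f(-\xi)$, which is a profile with β replaced by $-\beta$. In particular, $f=F$ on $I\cap(-R,R)$.

**Step 2. A functional equation.** Left and right fractional operators are classically related by Cauchy-type integrals [2, §11]. We use

$$\mathcal T(s)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{U(t)\,dt}{(t-s)^{1+\alpha}},\qquad s\in\mathbb C\setminus[0,\infty).$$

By Step 1 the path of integration can be deformed near any positive point. Hence $\mathcal T$ continues holomorphically across $(0,\infty)$ from either side.

To find the boundary values, insert a cutoff χ equal to $1$ near the boundary point and use

$$\alpha\int\chi U\,(t-s)^{-1-\alpha}dt=\int(\chi U)'(t-s)^{-\alpha}dt.\tag{7}$$

Passing to the limit in both pieces gives

$$\mathcal T(t\pm i0)=z^{\pm1}D^\alpha U(t)-W^\alpha U(t).\tag{8}$$

A change of variable gives $W^\alpha U=t^{-p-\alpha}(\mathcal Wf)(t^{-\nu})$, where

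$$\mathcal Wg(\xi)=\frac1{\Gamma(1-\alpha)}\int_0^1\frac{\sigma^{p+\alpha-1}}{(1-\sigma)^{\alpha}}\big[p\,g(\xi\sigma^\nu)+\nu\xi\sigma^\nu g'(\xi\sigma^\nu)\big]d\sigma.\tag{9}$$

Unlike $P$, this operator uses only the segment $[0,\xi]$. It multiplies $\xi^n$ by $\Gamma(p+n\nu+\alpha)/\Gamma(p+n\nu)$, so its inverse is

$$\mathcal W^{-1}g(\xi)=\frac1{\Gamma(\alpha)}\int_0^1\sigma^{p-1}(1-\sigma)^{\alpha-1}g(\xi\sigma^\nu)\,d\sigma.\tag{10}$$

In the disc $|\xi|<R$ define

$$Q=F''-\beta F^\delta F',\qquad H=\mathcal WF,\qquad \Theta=zQ-H.$$

By Eq.(5) and Eq.(8), $\mathcal T(t+i0)=t^{-p-\alpha}\Theta(t^{-\nu})$ for $t>R^{-1/\nu}$. The identity theorem gives

$$\mathcal T(s)=s^{-p-\alpha}\Theta(s^{-\nu}),\qquad |s|>R^{-1/\nu},\quad 0<\arg s<2\pi.\tag{11}$$

Let $S=\{-\pi\alpha\le\arg\xi\le0\}$. If $R<\infty$, Eq.(11) continues Θ holomorphically to a neighbourhood of each point of $S$ on the circle $|\xi|=R$. When $I=\mathbb R$, the same holds for $-S$, by considering $f(-\xi)$.

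Now let $\arg s\to2\pi$ in Eq.(11) and compare with Eq.(8). Since $Q=z^{-1}(\Theta+H)$, we obtain

$$\Theta(\xi)=e^{-2\pi ip}\,\Theta(z^{-1}\xi)+(z^2-1)H(\xi),\qquad|\xi|<R.\tag{12}$$

**Step 3. The case $R=\infty$.** Write $|g|_r=\max_{|\xi|\le r}|g(\xi)|$ and $M(r)=1+|F|_r$. Finitely many rotations of $S$ by $z$ cover the plane. For any $R$, Eq.(12) therefore gives

$$|Q|_r\le C\Big(|H|_r+\max_{\xi\in S,\,|\xi|\le r}|\Theta(\xi)|\Big).\tag{13}$$

We also have, for any $R$,

$$|H|_r\le C(|F|_r+r|F'|_r),\qquad bF^{\delta+1}=F'-G,\quad\text{where } G'=Q.\tag{14}$$

Suppose that $R=\infty$. Let $r\ge1$, $0<\epsilon\le1$, $|s|=r^{-1/\nu}$ and $\eta=\epsilon|s|/(4r)$. Choose χ equal to $1$ for $|t-|s||\le\eta/2$, supported in $|t-|s||\le\eta$, and with $|\chi'|\le4/\eta$. Using Eq.(7) and the integrability of $U$ near $0$, we get

$$|\mathcal T(s)|\le C\eta^{-1-\alpha}+C\eta^{-1}\max_{\operatorname{supp}\chi}(|U|+|U'|).$$

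On the support of χ we have $t^{-\nu}\le r+\epsilon/2$. Cauchy's inequality then bounds the maximum of $|\Theta|$ in Eq.(13) by $Cr^N\epsilon^{-2}M(r+\epsilon)$, for some fixed $N$. Eqs.(13) and (14) give, with a larger $N$,

$$M(r)^{\delta+1}\le Cr^{N}\epsilon^{-2}M(r+\epsilon).$$

By Lemma 2 with $d=1$, $F$ has polynomial growth. So $f=F$ is a polynomial, of degree $m$ say.

Integrability forces $p+m\nu<1$. Hence $Pf=\sum\mu(p+n\nu)A_n\xi^n$ has degree at most $m$. If $m\ge1$, then $f^\delta f'$ has degree $(\delta+1)m-1$. Eq.(5) thus leaves only $m=0$ or $m=\delta=1$.

If $m=0$, then $\mu(p)=0$, which means $\alpha=2\delta/(2\delta+1)$. If $m=\delta=1$, then $\beta A_1=-\mu(\alpha)$ and $(\mu(\nu)-\mu(\alpha))A_0=0$, so $A_0=0$. These are the solutions in Eq.(6).

From now on we assume $R<\infty$ and derive a contradiction.

**Step 4. Behaviour along radii.** The maximum of $|\Theta|$ in Eq.(13) is now bounded. Hence $M(r)^{\delta+1}\le C\epsilon^{-1}M(r+\epsilon)$ for $r+\epsilon<R$. Lemma 2, with $d=(R-r)/2$, gives $M(r)\le C(R-r)^{-1/\delta}$. Cauchy's inequality, Eq.(9) and Eq.(13) then give

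$$|F'|_r\le C(R-r)^{-1-1/\delta},\qquad |H|_r+|Q|_r\le C(R-r)^{-\alpha-1/\delta}.$$

Since $\alpha<1$, integration gives $|G|_r\le C(R-r)^{-\omega}$ for some $0<\omega<1/\delta$.

For a function $g$ in the disc, put $g_j(\xi)=e^{2\pi ipj}g(z^j\xi)$. Because $e^{2\pi ip\delta}=z$,

$$F_j'-bF_j^{\delta+1}=z^jG_j,\qquad F_j''-\beta F_j^\delta F_j'=z^{2j}Q_j.$$

Fix $\xi_0$ with $|\xi_0|=R$, and write $\xi=(1-y)\xi_0$ with $y\downarrow0$. The function $\psi=y^{1/\delta}F_j$ is bounded. In the variable $\tau=-\log y$ it satisfies

$$\dot\psi=-\psi/\delta+b\xi_0\psi^{\delta+1}+O(e^{-\tau}).$$

Suppose first that $\liminf|\psi|=0$. The exponential stability of $0$ gives $F_j=O(y^{-\epsilon})$ for every $\epsilon>0$. Then $F_j'$ is integrable along the radius, and $F_j$ is bounded there.

Otherwise $w=\psi^{-\delta}$ is bounded for large τ and satisfies $\dot w=w-\delta b\xi_0+O(e^{-\tau})$. This forces $w\to\delta b\xi_0$. So either $F_j$ is bounded on the radius, in which case we put $c_j=0$, or

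$$F_j\sim c_jy^{-1/\delta},\qquad F_j'\sim\frac{c_j}{\delta\xi_0}\,y^{-1-1/\delta},\qquad c_j^\delta=\frac1{\delta b\xi_0}.\tag{15}$$

The value of $c_j^\delta$ does not depend on $j$.

**Step 5. $F$ is unbounded on some radius.** Eq.(12) says that $\Theta_j-\Theta_{j-1}=(z^2-1)\mathcal WF_j$. Therefore, for $j\ge1$,

$$F_j''-\beta F_j^\delta F_j'=z^{2j-1}\Big[\Theta+\mathcal WF_j+(z^2-1)\sum_{i=1}^j\mathcal WF_i\Big].\tag{16}$$

Suppose that $F$ is bounded on every radius. Take $\xi_0\in S$ with $|\xi_0|=R$, and let $J=\lceil2/\alpha\rceil$. In terms of $v_j(s)=F_j(\lambda s\xi_0)$, $1\le j\le J$, Eq.(16) has the form required in Lemma 1, because Θ is holomorphic near $[0,\xi_0]$.

For $\lambda=1$ we have $|v''(s)|\le C(1+\max_{[0,s]}|v'|)$. By Gronwall's inequality, the solution extends to $s=1$. Lemma 1 shows that $F_j(\lambda\xi_0)$ continues holomorphically to all λ near $1$.

The points $z^j\xi_0$ fill the whole circle as $\xi_0$ and $j$ vary. This contradicts the definition of $R$.

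**Step 6. The singularities cannot cancel.** Let $F$ be unbounded on the radius ending at $\xi_*$. By Step 1, $\xi_*\notin I$. In case (a) take $0<\arg\xi_*<2\pi$. In case (b), complex conjugation allows us to assume $0<\arg\xi_*<\pi$.

Write $\xi_*=z^k\xi_0$, with $k\ge1$ and $\theta=\arg\xi_0\in(-\pi\alpha,0]$. Let $J$ be the largest integer for which $\theta+J\pi\alpha$ is at most $2\pi$ in case (a), and at most π in case (b). Then $k\le J$, and $z^J\xi_0$ lies in $S$ or in $-S$, respectively. So both Θ and $\Theta_J$ are holomorphic near $[0,\xi_0]$.

From Eq.(12) we have $(z^2-1)z^{2j}Q_j=z^{2j+1}\Theta_j-z^{2j-1}\Theta_{j-1}$. Put

$$\Sigma=\sum_{j=1}^JF_j,\qquad E=\sum_{j=1}^JF_j^{\delta+1}.$$

Two telescoping sums give

$$\mathcal W\Sigma=\frac{\Theta_J-\Theta}{z^2-1},\qquad \Sigma''-bE'=\frac{z^{2J+1}\Theta_J-z\Theta}{z^2-1}.\tag{17}$$

By Eq.(10), Σ is holomorphic near $\xi_0$, and hence so is $E$. In particular,

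$$c_1+\dots+c_J=0,\qquad c_k\ne0.\tag{18}$$

If $\delta=1$, all nonzero $c_j$ are equal by Eq.(15). Eq.(18) is then impossible, which proves case (a).

In case (b) we have $J<1+1/\alpha\le3$. Eq.(18) forces $J=2$, $c_2=-c_1\ne0$ and δ even. There are two possibilities.

*Suppose that $\Sigma\equiv0$.* Then $E\equiv0$, and Eq.(17) gives $\Theta_2=\Theta$ and $(z^4-1)\Theta\equiv0$. If $\Theta\equiv0$, Eq.(12) would give $F\equiv0$. So $\alpha=1/2$ and $z=i$. Now $F_1+F_2\equiv0$ implies $e^{2\pi ip}i^n=-1$ whenever $A_n\neq0$. Thus $4p=1/\delta$ is an integer, which is false for even δ.

*Suppose that $\Sigma\not\equiv0$.* Put $v=(F_1-F_2)/2$, so that $v\sim c_1y^{-1/\delta}$. Since δ is even,

$$E=(\Sigma/2+v)^{\delta+1}+(\Sigma/2-v)^{\delta+1}=(\delta+1)\Sigma v^\delta\big(1+O(\Sigma^2v^{-2})\big).$$

The first equality is a nontrivial polynomial equation for $v$ with holomorphic coefficients. So $v$ has a convergent Puiseux expansion, which may be differentiated termwise.

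As $E$ is bounded, $\Sigma=O(y)$. The quotient $E/\Sigma$ is meromorphic with a simple pole at $y=0$. Hence

$$F_1=y^{-1/\delta}h_1(y)+\Sigma/2+O(y^{2+1/\delta}),$$

with $h_1$ holomorphic at $0$. It follows that $F_1^{\delta+1}$ equals $y^{-1-1/\delta}h_1^{\delta+1}$ plus a holomorphic function, up to $O(y^{1+1/\delta})$. Therefore

$$F_1''-\beta F_1^\delta F_1'=y^{-2-1/\delta}h_2(y)+O(1),$$

with $h_2$ holomorphic at $0$.

By Eq.(16), the left side equals $z^3\mathcal WF_1+O(1)$. Eqs.(9) and (15) give

$$\mathcal WF_1\sim\frac{\nu c_1}{\delta\,\Gamma(1-\alpha)}\int_0^\infty s^{-\alpha}(y+\nu s)^{-1-1/\delta}ds,$$

which is a nonzero multiple of $y^{-\alpha-1/\delta}$. So $h_2(y)$ is asymptotic to a nonzero multiple of $y^{2-\alpha}$. This is impossible for a holomorphic function, and case (b) is proved. ∎

**Remark.** Lam and Leung [16] showed that the number of terms in a nonempty vanishing sum of δth roots of unity is at least the smallest prime factor of δ. For $I=\mathbb R$, the choice of $J$ in case (b) gives $J\le\lceil1/\alpha\rceil$ for every α. Eq.(18) therefore also proves Theorem 2 on $\mathbb R$ whenever δ has no prime factor less than or equal to $\lceil1/\alpha\rceil$.

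## 5 Explicit power series solutions

We return to Eq.(1) with arbitrary β and γ. Termwise fractional differentiation of the similarity series fails because $t^{-p-n\nu}$ is eventually not integrable at $0$. We use instead coefficients that vanish at $t=0$:

$$u(x,t)=\sum_{n=0}^\infty a_n(t)x^n,\qquad a_0,a_1\in\mathcal G_\rho,\quad\rho>0.\tag{19}$$

Substituting into Eq.(1) and comparing powers of $x$ gives

$$a_{n+2}=\frac{D^\alpha a_n-\gamma a_n+\gamma m_n+b(n+1)m_{n+1}}{(n+1)(n+2)},\qquad m_n=\sum_{k_0+\dots+k_\delta=n}a_{k_0}\cdots a_{k_\delta}.\tag{20}$$

By Section 2.2, every $a_n$ lies in $\mathcal G_{\rho'}$ for all $\rho'<\rho$. So each step is an ordinary RL differentiation, and no regularization is involved.

As an example, take $h>0$ and the Wright function

$$K_h(t)=\sum_{k\ge1}\frac{(-h)^kt^{-1-k\nu}}{k!\,\Gamma(-k\nu)},\qquad t>0,$$

whose Laplace transform is $e^{-h\lambda^\nu}$ [17]. It satisfies $D^\alpha K_h=\partial_h^2K_h$. With $\kappa=\cos(\pi\nu/2)$, it lies in $\mathcal G_\rho$ for $\rho<\kappa h$, and

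$$\|K_h\|_\rho=\pi^{-1}\Gamma(1+1/\nu)(\kappa h-\rho)^{-1/\nu}.$$

For $a_0=0$ and $a_1=AK_h$, the series begins

$$u=A\sum_{2k+1\le\delta+3}\frac{x^{2k+1}}{(2k+1)!}(\partial_h^2-\gamma)^kK_h+(AK_h)^{\delta+1}\left[\frac{\beta x^{\delta+2}}{(\delta+1)(\delta+2)}+\frac{\gamma x^{\delta+3}}{(\delta+2)(\delta+3)}\right]+O(x^{\delta+4}).$$

## 6 Convergence analysis

Put $q=a_1-ba_0^{\delta+1}$. Let $Y$ be the solution, on its maximal interval $[0,r_*)$, of the scalar equation

$$Y(r)=\|a_0\|_\rho+r\|q\|_\rho+\int_0^r\big\{|b|Y(s)^{\delta+1}+|\gamma|(r-s)\big(Y(s)+Y(s)^{\delta+1}\big)\big\}ds.\tag{21}$$

**Theorem 3.** *For any $a_0,a_1\in\mathcal G_\rho$, the series in Eq.(19) converges to a solution of Eq.(1) in the strip $|x|<\min(\rho,r_*)$, $t\ge0$. For $|x|\le r<\min(\rho,r_*)$,*

$$\sup_{t\ge0}\Big|u(x,t)-\sum_{n\le N}a_n(t)x^n\Big|\le\Big(\frac{|x|}r\Big)^{N+1}Y(r).$$

*Let $B=2\|a_0\|_\rho+2\rho\|q\|_\rho$. Then $r<r_*$ and $Y(r)\le B$ whenever*

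$$r\le\rho\qquad\text{and}\qquad 2|b|B^\delta r+|\gamma|(1+B^\delta)r^2\le1.\tag{22}$$

*Proof.* Let Λ be the Fourier multiplier $(i\tau)^\nu$, so that $\Lambda^2=D^\alpha$. As an identity of formal power series in $x$, Eq.(20) is equivalent to

$$u=\cosh(x\Lambda)a_0+\frac{\sinh x\Lambda}{\Lambda}q+\int_0^x\Big\{b\cosh((x-y)\Lambda)\,u^{\delta+1}+\gamma\frac{\sinh((x-y)\Lambda)}{\Lambda}(u^{\delta+1}-u)\Big\}dy.\tag{23}$$

The coefficient of $x^{n+1}$ in the integral involves only $a_0,\dots,a_n$.

Put $\omega=|\tau|^\nu$ and $V_N(r,\tau)=\sum_{n\le N}|\hat a_n(\tau)|r^n$. Take moduli of Fourier transforms in Eq.(23), coefficient by coefficient, and sum. Since $\cosh h\omega\le e^{h\omega}$ and $\omega^{-1}\sinh h\omega\le he^{h\omega}$, we obtain

$$V_{N+1}(r)\le e^{r\omega}(|\hat a_0|+r|\hat q|)+\int_0^re^{(r-s)\omega}\Big\{|b|V_N^{*(\delta+1)}+|\gamma|(r-s)\big(V_N+V_N^{*(\delta+1)}\big)\Big\}(s)\,ds,$$

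where $*$ denotes convolution in τ.

Multiply by $e^{(\rho-r)\omega}$ and integrate in τ. The weight under the integral becomes $e^{(\rho-s)\omega}$. Put $Y_N(r)=\sum_{n\le N}r^n\|a_n\|_{\rho-r}$. By the algebra property, $Y_{N+1}$ is bounded by the right side of Eq.(21) with $Y_N$ in place of $Y$. Since $Y_0\le Y$, induction gives

$$\sum_{n\ge0}r^n\|a_n\|_{\rho-r}\le Y(r).\tag{24}$$

This proves the error bound. It also shows that $u$ is holomorphic in $|x|<r$ with values in the Banach algebra $\mathcal A_{\rho-r}$. The operator $D^\alpha$ maps this algebra boundedly into $\mathcal A_0$. All the termwise operations leading to Eq.(20) are therefore valid, and $u$ solves Eq.(1).

Finally, under Eq.(22), the right side of Eq.(21) maps functions with values in $[0,B]$ on $[0,r]$ to functions of the same kind. Picard iteration gives the last assertion. ∎

No smallness of the data is required. The order α enters the width of the strip only through the norms of the data.

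We now prove the converse. Call $u$ a *classical solution* on $[-L,L]\times[0,T]$ if $u,u_t,u_x,u_{xx}$ are continuous there and Eq.(1) holds for $t>0$.

**Theorem 4.** *Let $u$ be a classical solution on $[-L,L]\times[0,T]$. There are $\rho>0$ and $a_0,a_1\in\mathcal G_\rho$ such that $u$ equals the series in Eq.(19) for all small $|x|$ and all $0\le t\le T$.*

*Proof.* The derivative $D_t^\alpha u$ is bounded by Eq.(1). It also equals $u(x,0)t^{-\alpha}/\Gamma(1-\alpha)$ plus a bounded function. Hence $u(x,0)=0$, and the extension of $u$ by zero solves Eq.(1) for all $t\le T$.

For $0<\ell\le\min(L,1)$, put $g_\pm(t)=u(\pm\ell,t)$ for $t\le T$, and extend $g_\pm$ evenly about $t=T$. These functions are Lipschitz and supported in $[0,2T]$. By the Cauchy–Schwarz inequality and Plancherel's theorem, $\|g_\pm\|_0$ is bounded independently of ℓ.

*A Gevrey solution with the same boundary values.* The Dirichlet Green function of $\Lambda^2-\partial_x^2$ on $[-\ell,\ell]$ is

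$$\mathcal K(x,y)=\frac{\sinh\Lambda(\ell+\min(x,y))\,\sinh\Lambda(\ell-\max(x,y))}{\Lambda\sinh2\Lambda\ell}.$$

Consider the equation

$$v(x)=\sum_\pm\frac{\sinh\Lambda(\ell\pm x)}{\sinh2\Lambda\ell}\,g_\pm+\int_{-\ell}^{\ell}\big\{b\,\mathcal K_y\,v^{\delta+1}+\gamma\,\mathcal K\,(v-v^{\delta+1})\big\}dy.\tag{25}$$

We have $\operatorname{Re}\Lambda=\kappa\omega$ and $|\arg\Lambda|<\pi/4$. In this sector, $|\sinh\zeta|$ is comparable to $\min(1,|\zeta|)e^{\operatorname{Re}\zeta}$. So, uniformly in ℓ and τ,

$$\Big|\frac{\sinh\Lambda(\ell\pm x)}{\sinh2\Lambda\ell}\Big|\le Ce^{-\kappa(\ell-|x|)\omega},\qquad|\mathcal K_y|+\ell^{-1}|\mathcal K|\le Ce^{-\kappa|x-y|\omega}.$$

Work in the Banach space of continuous maps from $[-\ell,\ell]$ to the real elements of $\mathcal A_0$ for which the norm $\sup_x\|v(x)\|_{\kappa(\ell-|x|)}$ is finite. The first term of Eq.(25) is bounded in this space independently of ℓ. Since $\ell-|x|\le\ell-|y|+|x-y|$, the integral term has size and Lipschitz constant $O(\ell)$ on bounded sets. For small ℓ, the contraction principle gives a solution $v$, bounded independently of ℓ.

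Fix $\ell'<\ell$ and $\rho'<\kappa(\ell-\ell')$. For $|x|<\ell'$, Eq.(25) gives, in the sense of distributions,

$$(v_x-bv^{\delta+1})_x=D^\alpha v-\gamma(v-v^{\delta+1}).$$

The right side is continuous with values in $\mathcal A_{\rho'}$, by interpolation between $\mathcal A_0$ and $\mathcal A_{\kappa(\ell-\ell')}$. Hence $v$ is $C^2$ in $x$ with values in $\mathcal A_{\rho'}$, and it solves Eq.(1) on $(-\ell,\ell)\times\mathbb R$.

*Comparison of $u$ and $v$.* We use a maximum principle of the type in [18]. For $t\le T$, the difference $w=u-v$ vanishes at $x=\pm\ell$ and satisfies

$$D^\alpha w-w_{xx}+\beta v^\delta w_x=kw.$$

The coefficient $k$ is a polynomial in $u,u_x,v$, so it is bounded independently of ℓ. By the Riemann–Lebesgue lemma and the continuity of $v$ in $\mathcal A_0$, $w\to0$ uniformly as $t\to-\infty$.

Let $\phi=2\ell^2-x^2$. If $w$ is positive somewhere, then $w/\phi$ attains a maximum $m>0$ at a point with $|x|<\ell$. There $D^\alpha w\ge0$ by Eq.(2), $w_x=m\phi'$ and $w_{xx}\le m\phi''$. Thus

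$$0\ge m\,(2-2\beta v^\delta x-k\phi),$$

which is false for small ℓ. The same argument applies to $-w$. So $u=v$ for $t\le T$.

*Identification with the series.* Take $\rho=\kappa\ell/2$, $a_0=v(0,\cdot)$ and $a_1=v_x(0,\cdot)$. These functions lie in $\mathcal G_\rho$, because $v=u=0$ for $t\le0$. Let $\tilde u$ be the solution given by Theorem 3.

Both $v$ and $\tilde u$ satisfy Eq.(23). For small $|x|$, the quantity $e(x)=\|v(x)-\tilde u(x)\|_{\rho-|x|}$ is bounded, by Eq.(24). The kernel bounds in the proof of Theorem 3 give $e(x)\le C|\int_0^xe(y)\,dy|$. Hence $e=0$. ∎

**Corollary.** *Let $a_0,a_1$ be real functions on $[0,T)$. The following are equivalent.*

1. *For every $T'<T$, some classical solution on a rectangle $[-L,L]\times[0,T']$ has $u(0,t)=a_0(t)$ and $u_x(0,t)=a_1(t)$.*
2. *Both functions vanish to infinite order at $0$ and are Gevrey of order $2/\alpha$ on every $[0,T']$ with $T'<T$.*

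*Proof.* Theorem 4 shows that 1 implies 2. For the converse, extend the data by zero to $t<0$ and multiply them by a Gevrey cutoff that equals $1$ on $[0,T']$ and vanishes near $T$. The results lie in some $\mathcal G_\rho$, and Theorem 3 applies. ∎

## 7 Conclusion

The time fractional GBF equation has no nonzero similarity solution of the form in Eq.(3) when $\gamma\ne0$. When $\gamma=0$ and $\beta\ne0$, under any one of the hypotheses of Theorem 2, the only nonzero solutions given by a power series in the similarity variable are the two in Eq.(6). We have not decided this last question in general for $\delta\ge2$ on the half-line. On the whole line it remains open only for $\delta\ge2$, $\alpha<1/2$ and profiles that are not $o(|\xi|^{1/\delta})$.

The series in Eqs.(19) and (20) solves the full equation for every $0<\alpha<1$, every positive integer δ and all real β and γ. It has an explicit strip of convergence and an error bound uniform in time. It locally represents every classical solution, and the Gevrey order $2/\alpha$ of its two free functions is optimal.
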